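\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\R_{+}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\sigma}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{qn}[theorem]{Question}

\title{On the number of real zeros of random fewnomials:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ random polynomials in $n$ variables with a common set of $t$ monomials
and independent centered Gaussian coefficients, whose variances depend in an
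arbitrary way on the monomial. B\"urgisser, Erg\"ur and Tonelli-Cueto showed
that such a system has on average at most $\frac{1}{2^{n-1}}\binom{t}{n}$
nondegenerate positive zeros. We give a short proof that relies only on the
substitution rule for integrals and the Cauchy--Binet formula. It improves the
bound by a factor of $n+1$, and it also gives a bound of order $t^n$ for
non-Gaussian coefficients.
\end{abstract}

%%%
\section{Introduction}

The number of positive solutions of a real polynomial system can be bounded in
terms of the number $t$ of its monomials, whatever their degrees. In one
variable, Descartes' rule of signs gives the bound $t-1$. For $n$ equations in
$n$ variables, Khovanskii~\cite{Kho} bounded the number of \emph{nondegenerate}
positive solutions, those with invertible Jacobian matrix, by a function of $n$
and $t$. His bound was lowered by Bihan and Sottile~\cite{BS} and recently by
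Wang and Wang~\cite{WW}, but it remains exponential in $t^2$. In the other
direction, there are systems with $\binom{t-1}{n}$ such
solutions~\cite{Bihan,WW}. As far as we know, the following is still open;
see~\cite{PR}.

\begin{qn}\label{qn}
For fixed $n$, does the largest possible number of nondegenerate positive
solutions grow only polynomially with $t$?
\end{qn}

B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BET} proved that the answer is yes
on average. Their model is as follows. Write $\Rp:=(0,\infty)$, and fix a
\emph{support} $A\subseteq\R^n$ of cardinality $t$ and weights
$\s\colon A\to\Rp$. We collect the $n$ coefficients of the monomial
$x^\a=x_1^{\a_1}\cdots x_n^{\a_n}$ in one vector, so that the system reads
\begin{equation}\label{eq:system}
  \sum_{\a\in A}\s(\a)\,x^\a\,\xi_\a=0 ,
\end{equation}
with independent standard Gaussian vectors $\xi_\a\in\R^n$. Let $N$ be the number
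of its nondegenerate solutions $x\in\Rp^n$. The main theorem of~\cite{BET} says
that $\E N\le\frac{1}{2^{n-1}}\binom tn$ for all $A\subseteq\Z^n$ and all $\s$.
We prove it in the following stronger form.

\begin{theorem}\label{main}
For every $A\subseteq\R^n$ of cardinality $t$ and every $\s\colon A\to\Rp$,
\[
  \E N\;\le\;\frac{1}{n+1}\cdot\frac{1}{2^{n-1}}\binom{t}{n}.
\]
\end{theorem}

\begin{rem}
As in~\cite{BET}, it is enough that the $n$ rows of the matrix
$[\xi_\a]_{\a\in A}$ are independent and have uniformly distributed directions
in $\R^A$. Rescaling the rows to independent $\chi_t$-distributed lengths makes
them Gaussian and does not change $N$.
\end{rem}

The proof in~\cite{BET} follows Edelman and Kostlan~\cite{EK} in writing $\E N$
as a volume in a sphere, a step that uses Poincar\'e's formula, semialgebraic
stratifications and Sard's theorem. The Cauchy--Binet formula then bounds this
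volume by $\binom tn$ integrals. Each integral is translated back into the
expected number of zeros of an auxiliary system containing a square root, and
these zeros are counted by a case analysis with Descartes' rule. The authors ask
for a more analytic argument.

The closest later works are by B\"urgisser~\cite{Bur}, for unit variances, and by
Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT}, for arbitrary ones. Both allow a
different support for each equation. They start from a kinematic formula and cut
the domain into regions according to which monomials are largest. Each region is
estimated separately, so the number of regions enters as a factor. For a common
support and fixed $n$, the resulting bounds have order $t^{n+1}$ in the worst
case, and so do not imply the theorem of~\cite{BET}. See also~\cite{JPSZ} for one
variable and unit variances, and~\cite{Mal,Mat} for the geometry of the volume
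formula.

Since our proof does not use the sphere, it also applies to coefficients that
are neither Gaussian nor centered. In one variable, coefficients with more
general densities were studied by Briquel and B\"urgisser~\cite{BB}.

\begin{theorem}\label{general}
Let the $\xi_\a$ in~\eqref{eq:system} be any independent random vectors that have
densities bounded by $K$ and satisfy $\E\|\xi_\a\|\le L$. Then
$\E N\le 2KL^n\binom tn$.
\end{theorem}

For instance, take any system with $t$ monomials and choose $\s$ so that its
coefficient vectors have length one. After adding Gaussian noise of standard
deviation $\varepsilon\le1$ to their entries, the expected number of
nondegenerate positive zeros is $O_n((t/\varepsilon)^n)$. This is a smoothed
version of Question~\ref{qn}.

The idea of the proof is the following. In the region where the term with
exponent $\b$ has the largest weight $\s(\b)x^\b$, we solve~\eqref{eq:system} for
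$\xi_\b$. The substitution rule turns the expected number of zeros into an
integral, which the Cauchy--Binet formula splits according to the $n$-subsets
$I\subseteq A$. Deleting all terms outside $I\cup\{\b\}$ can only increase the
part that belongs to $I$ (Lemma~\ref{gauss}). What remains is a \emph{linear}
system in $n$ ratios of monomials, which lie in the unit cube. For fixed $I$, all
regions together cover this cube at most twice, because a hyperplane has two
sides (Proposition~\ref{twosides}).

Solving for one coefficient is a standard way of deriving Kac--Rice formulas
(cf.~\cite{AW}). The use of Cauchy--Binet and of sign symmetry comes
from~\cite{BET}, and the regions come from~\cite{Bur,ETT}. What we add is the
deletion inequality and the simultaneous treatment of all regions. No result of
these papers is used.

%%%
\section{Preliminaries}

All functions that we integrate are nonnegative and measurable,\footnote{For
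numbers of nondegenerate zeros this follows from the implicit function theorem:
the pairs (coefficients, nondegenerate zero) form a countable disjoint union of
graphs of Borel maps.} so integrals and expectations may be interchanged freely.

\subsection{The substitution rule}

Let $F\colon\R^n\to\R^n$ be smooth, let $R\subseteq\R^n$ be a Borel set, and let
$z\in\R^n$ be a random vector with density $p$. Then
\begin{equation}\label{eq:subst}
  \E\,\#\{y\in R\mid F(y)=z,\ \det D_yF\ne0\}
  \;=\;\int_R p(F(y))\,|\det D_yF|\,dy .
\end{equation}
Indeed, if $F$ is a diffeomorphism on a neighborhood of $R$, both sides equal
$\int_{F(R)}p$. In general, the critical points of $F$ contribute to neither
side, and by the inverse function theorem the rest of $R$ is a countable disjoint
union of Borel sets of the first kind.

\subsection{Random linear systems}

Let $Q:=(0,1)^n$, let $\gamma$ be the standard Gaussian density on $\R^n$, and
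let $X$ be a matrix with independent standard Gaussian columns
$X_1,\ldots,X_n\in\R^n$. Put
\[
  \rho(u):=\E\big[\,|\det X|\;\gamma(Xu)\big],\qquad u\in\R^n .
\]

\begin{lemma}\label{gauss}
{\rm (a)} We have $\int_Q\rho(u)\,du=\frac{1}{(n+1)2^n}$.

{\rm (b)} Let $u\in Q$, and let $\eta\in\R^n$ be independent of $X$, with
independent $\mathcal N(0,\tau^2)$ entries for some $\tau\ge0$. Then
$\E\big[\,|\det X|\;\gamma(Xu+\eta)\big]\le\rho(u)$.
\end{lemma}

\begin{proof}
(a) We argue by symmetry, as in~\cite{Wen,BET}. Let $X_0$ be a further
independent standard Gaussian vector. By~\eqref{eq:subst}, $\rho$ is the density
of the solution $u$ of
\[
  X_0+u_1X_1+\cdots+u_nX_n=0 .
\]
Almost surely, this is the only linear relation among $X_0,\ldots,X_n$ up to
scaling, and its coefficients have distinct nonzero moduli. There are $2^n$
possible sign patterns up to a global sign, and $n+1$ possible positions of the
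largest modulus. These $(n+1)2^n$ cases are equally likely, since we may permute
the $X_j$ and change their signs. The event $u\in Q$ is one of them.

(b) We first recall why $\rho$ is the multivariate Cauchy density
\[
  \rho(u)=\rho(0)\,(1+\|u\|^2)^{-\frac{n+1}{2}}\qquad(u\in\R^n).
\]
By orthogonal invariance we may take $u=(r,0,\ldots,0)$. In the Gaussian integral
that defines $\rho(u)$, the first column then has the weight
$e^{-(1+r^2)\|X_1\|^2/2}$. Rescaling this column gives the factor
$(1+r^2)^{-1/2}$ once from the determinant and $n$ times from the volume element,
as claimed.

Now put $s:=\sqrt{1+\tau^2}$. Variances of independent Gaussians add, so
$\E_\eta\,\gamma(z+\eta)=s^{-n}\gamma(z/s)$. The expectation in (b) is therefore
\[
  s^{-n}\rho(u/s)=\rho(0)\,s\,(s^2+\|u\|^2)^{-\frac{n+1}{2}} .
\]
The derivative in $s$ has the sign of $\|u\|^2-ns^2$, which is negative for
$u\in Q$ and $s\ge1$. So the largest value is $\rho(u)$, taken at $s=1$.
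\end{proof}

%%%
\section{Regions with a dominant term}

We use the coordinates $y_i=\log x_i$ and write
$m_\a(y):=\s(\a)e^{\langle\a,y\rangle}$. For $\b\in A$ let
\[
  R_\b:=\{y\in\R^n\mid m_\a(y)<m_\b(y)\text{ for all }\a\in A\setminus\{\b\}\}.
\]
The letter $I$ always denotes an $n$-element subset of $A$, listed in some fixed
order. For $\b\in A\setminus I$, the map
\[
  u_{I,\b}\colon\R^n\to\Rp^n,\qquad
  y\mapsto\big(m_\a(y)/m_\b(y)\big)_{\a\in I},
\]
sends $R_\b$ into $Q$.

\begin{proposition}\label{twosides}
For every $I$ and every Borel function $g\ge0$ on $Q$,
\[
  \sum_{\b\in A\setminus I}\int_{R_\b}g(u_{I,\b}(y))\,|\det D_yu_{I,\b}|\,dy
  \;\le\;2\int_Q g(u)\,du .
\]
\end{proposition}

\begin{proof}
The coordinatewise logarithm of $u_{I,\b}$ is an affine map whose matrix has the
rows $\a-\b$, $\a\in I$. So the summand for $\b$ vanishes unless $I$ spans an
affine hyperplane $H$ and $\b\notin H$. In that case $u_{I,\b}$ is a
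diffeomorphism, and the summand is the integral of $g$ over
$u_{I,\b}(R_\b)\subseteq Q$. It suffices to show that these sets are disjoint for
distinct $\b,\b'$ on the same side of $H$.

Suppose that $u_{I,\b}(y)=u_{I,\b'}(y')$ with $y\in R_\b$, $y'\in R_{\b'}$ and
$\b\ne\b'$. Then
\[
  \ell(\a):=\log\frac{m_\a(y)}{m_\b(y)}-\log\frac{m_\a(y')}{m_{\b'}(y')}
  =\langle\a,y-y'\rangle+\mathrm{const}
\]
is an affine function of $\a$ that vanishes on $I$, hence on $H$. By the
definition of the regions, $\ell(\b)>0>\ell(\b')$. So $H$ separates $\b$ from
$\b'$.
\end{proof}

The last step is modeled on the familiar reason why two simplices of a regular
triangulation with a common facet lie on opposite sides of it; cf.~\cite{DRS}.

%%%
\section{Proof of Theorem~\ref{main}}

Fix $\b\in A$. Passing to the coordinates $y$ and dividing by $m_\b$ affects
neither the solutions of~\eqref{eq:system} nor their nondegeneracy, and it turns
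the system into
\[
  F_\b(y)=-\xi_\b,\qquad\text{where}\quad
  F_\b:=\sum_{\a\in A\setminus\{\b\}}\frac{m_\a}{m_\b}\,\xi_\a .
\]
The vector $-\xi_\b$ has density $\gamma$ and is independent of $F_\b$. We
condition on $F_\b$ and apply~\eqref{eq:subst} to the set where $m_\a\le m_\b$
for all $\a$. This set differs from $R_\b$ only within finitely many hyperplanes,
and as $\b$ varies, these sets cover $\R^n$. Hence
\[
  \E N\;\le\;\sum_{\b\in A}\int_{R_\b}
  \E\big[\,|\det D_yF_\b|\;\gamma(F_\b(y))\big]\,dy .
\]
The matrix $D_yF_\b$ is the product of the matrix with columns $\xi_\a$ and the
matrix with rows $D_y(m_\a/m_\b)$, where $\a\ne\b$. Let $\xi_I$ be the square
matrix with columns $\xi_\a$, $\a\in I$. The Cauchy--Binet formula gives
$\det D_yF_\b=\sum_{I\not\ni\b}\det\xi_I\,\det D_yu_{I,\b}$, and so
\begin{equation}\label{eq:split}
  \E N\;\le\;\sum_{I}\sum_{\b\in A\setminus I}\int_{R_\b}
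  \E\big[\,|\det\xi_I|\;\gamma(F_\b(y))\big]\;|\det D_yu_{I,\b}|\,dy .
\end{equation}

For $y\in R_\b$ we have $F_\b(y)=\xi_I\,u_{I,\b}(y)+\eta$, where
$u_{I,\b}(y)\in Q$ and $\eta$ is the sum of the terms with
$\a\notin I\cup\{\b\}$. The vector $\eta$ is independent of $\xi_I$, and its
entries are independent centered Gaussians of equal variance. By
Lemma~\ref{gauss}(b), the expectation under the integral in~\eqref{eq:split} is
at most $\rho(u_{I,\b}(y))$. Proposition~\ref{twosides} and Lemma~\ref{gauss}(a)
now yield
\[
  \E N\;\le\;\sum_I 2\int_Q\rho(u)\,du\;=\;\binom tn\,\frac{2}{(n+1)2^n},
\]
which is the assertion. \qed

\begin{rem}
Suppose that $A$ affinely spans $\R^n$. Its convex hull has at least $n+1$
facets, and each contains an affinely independent set $I$. For such an $I$, only
one side of $H$ meets $A$, so the factor $2$ in Proposition~\ref{twosides} can be
replaced by $1$. Thus
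\[
  \E N\le\frac1{2^n}\left(\frac{2}{n+1}\binom tn-1\right).
\]
For $n=1$ this is $(t-1)/2$, the expected number of sign changes in Descartes'
rule. For $t=n+1$ it is $2^{-n}$, the exact value of $\E N$.
\end{rem}

%%%
\section{Proof of Theorem~\ref{general}}

To derive~\eqref{eq:split} we only used that the $\xi_\a$ are independent and
have densities. So~\eqref{eq:split} still holds if $\gamma$ is replaced by the
density of $-\xi_\b$, which is at most $K$. By Hadamard's inequality and
independence, $\E|\det\xi_I|\le L^n$. The expectation under the integral is
therefore at most $KL^n$, and Proposition~\ref{twosides} with the constant
function $g=KL^n$ gives $\E N\le2KL^n\binom tn$. \qed

\end{document}
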